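\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Hyperbolic groups have star-free geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We show that every word-hyperbolic group has a finite generating set over
which the language of all geodesic words is star-free. This settles a
conjecture of Margolis and Rhodes in the form left open by Hermiller, Holt
and Rees.
\end{abstract}

\begin{center}
{\bf Keywords:} Word-hyperbolic group; geodesic; star-free language.

{\bf Mathematics Subject Classification:} 20F67; Secondary 20F10, 68Q45.
\end{center}

\section{Introduction}
A language is {\em star-free} if it can be built from finite languages by
finitely many unions, concatenations and complementations.

The aim of this note is to construct, in an arbitrary word-hyperbolic group, a
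generating set whose geodesic words form a star-free language. Equivalently,
the property of being geodesic is expressed by a first-order sentence about
the letters of a word and their order~\cite{MP}.

All generating sets will be finite and inverse-closed. If $X$ generates $G$ and
$g\in G$, then $l_G(g)$ denotes the least length of a word over $X$ that
represents $g$. We write $l(w)$ for the number of letters in a word $w$, and
use the same symbol for a word and the element it represents. So $w$ is
{\em geodesic} when $l(w)=l_G(w)$. Given an ordering of $X$, the {\em shortlex
normal form} of $g$ is its lexicographically first geodesic representative.

In a word-hyperbolic group the geodesics form a regular language over every
generating set, and so do the shortlex normal forms~\cite{Cannon,Epstein}.
As reported in~\cite{HHR}, Margolis and Rhodes conjectured that the language of
geodesics is star-free. Hermiller, Holt and Rees~\cite{HHR} proved this for
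$C'(1/6)$ and $C'(1/4)$--$T(4)$ presentations. They also showed that it fails
for a suitable generating set of a free group. This leaves the question
whether every word-hyperbolic group has {\em some} generating set with
star-free geodesics. The class of groups with such a generating set contains
the virtually abelian groups and is closed under graph products~\cite{HHR}. It
also contains the virtually free groups: Gilman, Hermiller, Holt and
Rees~\cite{GHHR} proved that these are exactly the groups whose geodesics, over
some generating set, are defined by finitely many forbidden subwords. We know
of no earlier result for word-hyperbolic groups in general.

Our result can be compared with the key lemma of~\cite{GHHR}. It says that, over the
generating sets chosen there, the change in length caused by appending a
generator to a geodesic is determined by a suffix of bounded length. Thus
multiplications at the two ends of a long element do not interact, in the sense
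that
\[
 I(a,g,b)=l_G(agb)-l_G(ag)-l_G(gb)+l_G(g)\qquad(a,b\in X)
\]
vanishes when $l_G(g)$ is large. For an arbitrary generating set the triangle
inequality gives $|I(a,g,b)|\le2$. We shall choose generators of a hyperbolic
group for which this interaction is at most $1$, even when the element at one
end is replaced by an arbitrary nearby point of the compactification. That
is enough to exclude the periodic behaviour that distinguishes regular from
star-free languages.

\begin{theorem}\label{main}
Let $G$ be a word-hyperbolic group. Then $G$ has a generating set $X$, which can
be taken to contain any given finite set of non-identity elements, with the
following properties.
\begin{enumerate}
\item[(i)] The set of geodesic words over $X$ is star-free.
\item[(ii)] For every ordering of $X$, the set of shortlex normal forms is
star-free.
\item[(iii)] There is an integer $k$ such that $|I(a,g,b)|\le1$ whenever
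$a,b\in X$ and $l_G(g)\ge k$.
\end{enumerate}
Unless $G$ is virtually free, no generating set satisfies {\rm(iii)} with $0$
in place of $1$.
\end{theorem}

Together with~\cite{HHR}, this shows that every graph product of finitely many
word-hyperbolic and finitely generated virtually abelian groups has star-free
geodesics over some generating set.

The set $X$ will be a large ball in a strongly hyperbolic metric, altered near
its boundary. Such metrics come from the work of Mineyev~\cite{Mineyev} and of
Nica and \v{S}pakula~\cite{NS}. Large balls have been used as generating sets
before, to approximate other metrics by word metrics; see, for
example,~\cite{Reyes}. Approximation alone does not control the values of $I$,
and the main new step is the alteration of the ball in Lemma~\ref{ball}.

\section{Proof of Theorem~\ref{main}}
The last assertion follows quickly from~\cite{GHHR}. Suppose that
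$I(a,g,b)=0$ whenever $a,b\in X$ and $l_G(g)\ge k$. If $awb$ is a word of
length $n\ge k+2$ in which $aw$ and $wb$ are geodesic, then
$l_G(awb)=2(n-1)-(n-2)=n$. So every non-geodesic word has a non-geodesic
subword of length at most $k+1$, and $G$ is virtually free
by~\cite[Theorem~1]{GHHR}.

For the rest of the proof we need an auxiliary metric $d$ on $G$. We write
\[
 |g|=d(1,g),\qquad B(r)=\{g\in G:|g|\le r\},\qquad
 (x|y)_o=\tfrac12\bigl(d(o,x)+d(o,y)-d(x,y)\bigr).
\]
The metric can be chosen with the following three properties.
\begin{enumerate}
\item[(D1)] It is left-invariant and quasi-isometric to a word metric. In
particular, there is $h>0$ such that $\#B(r)=O(e^{hr})$.
\item[(D2)] There is $c\ge1$ such that any $x,y\in G$ are joined by a {\em rough
geodesic}. This is a map $\gamma:[0,d(x,y)]\to G$ that starts at $x$, ends at
$y$, and satisfies $\bigl|d(\gamma(s),\gamma(t))-|s-t|\bigr|\le c$ for all
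$s,t$.
\item[(D3)] $e^{-(x|y)_o}\le e^{-(x|z)_o}+e^{-(z|y)_o}$ for all $o,x,y,z\in G$.
\end{enumerate}

If $G$ is non-elementary, take a suitable positive multiple of the Green metric
of a simple random walk on $G$. Property (D3) is the theorem of Nica and
\v{S}pakula~\cite{NS} that this metric is strongly hyperbolic. For (D1)
see~\cite{BHM}. By Ancona's inequality (see again~\cite{BHM}), the difference
$d(x,z)+d(z,y)-d(x,y)$ is uniformly bounded for $z$ on a word geodesic from $x$
to $y$. Reparametrising word geodesics by $d$-distance from $x$ therefore gives
(D2).

If $G$ is elementary, then it acts isometrically on $\mathbb R$, trivially if
$G$ is finite and properly and cocompactly otherwise. Put
$d(x,y)=1+|x\cdot0-y\cdot0|$ for $x\ne y$. Then (D1) and (D2) are clear, and
(D3) holds because $(G,d)$ embeds isometrically in a tree.

Since $\log2<1$, property (D3) implies
\begin{equation}\label{hyp}
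 (x|y)_o\ge\min\{(x|z)_o,(z|y)_o\}-1.
\end{equation}
Note also that $(p|y)_x+(x|y)_p=d(x,p)$, and that $(x|y)_p\le c$ for every point
$p$ on a rough geodesic from $x$ to $y$. We record two further estimates.

\begin{lemma}\label{metric}
Let $x,x',y,y',p,q\in G$.\\
(i) Put $S_0=d(x,x')+d(y,y')$, $S_1=d(x,y)+d(x',y')$ and
$S_2=d(x,y')+d(x',y)$. Then
\[ |S_1-S_2|\le2\exp\bigl(\tfrac12(S_0-\min\{S_1,S_2\})\bigr). \]
(ii) If $(x|y)_p\le r$ and $(x|y)_q\le r$, then
$d(p,q)\le|d(x,p)-d(x,q)|+2r+2$.
\end{lemma}
\begin{proof}
Multiplying (D3) by $\exp\bigl(\frac12(d(o,x)+d(o,y)+d(o,z))\bigr)$ and
relabelling shows that each of $e^{S_0/2}$, $e^{S_1/2}$, $e^{S_2/2}$ is at most
the sum of the other two. If $S_1\ge S_2$, say, then
\[ \tfrac12(S_1-S_2)\le e^{(S_1-S_2)/2}-1\le e^{(S_0-S_2)/2}, \]
which proves (i). In (ii) we have $(p|y)_x\ge d(x,p)-r$ and
$(q|y)_x\ge d(x,q)-r$. So $(p|q)_x\ge\min\{d(x,p),d(x,q)\}-r-1$
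by~\eqref{hyp}, and this rearranges to the required inequality.
\end{proof}

Given a generating set $X$, we write $\rho(x,y)=l_G(x^{-1}y)$ for its word
metric. The products $(x|y)_o$ will always refer to $d$. The theorem will be
deduced from the following statement.

\begin{proposition}\label{exchange}
There is a generating set $X$ of $G$, containing any given finite set of
non-identity elements, with the following property. For all $x,x'\in G$ there
is a number $D$ such that
\[ |\rho(x,y)+\rho(x',y')-\rho(x,y')-\rho(x',y)|\le1 \]
whenever $(y|y')_x\ge D$.
\end{proposition}

Assume this for now, and fix such a set $X$. Part (iii) of the theorem follows
on taking $x=1$, $x'=a^{-1}$, $y=g$ and $y'=gb$, because
$(g|gb)_1\ge|g|-|b|$ and $X$ is finite. For parts (i) and (ii) we use the
following consequence.

\begin{lemma}\label{constant}
Let $v$ be a non-empty word over $X$ all of whose powers are geodesic, and let
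$u,w$ be any words over $X$. Then $f(n)=l_G(uv^nw)-n\,l(v)$ is constant for all
sufficiently large $n$.
\end{lemma}
\begin{proof}
Since $l_G(v^n)=n\,l(v)$, we have $|f(n)|\le l(u)+l(w)$. Put $x=u^{-1}$ and
$y_n=v^nw$. By (D1), $d(x,y_n)$ grows at least linearly with $n$, whereas
$d(y_n,y_{n+1})$ does not depend on $n$. Hence $(y_n|y_{n+1})_x$ also grows at
least linearly. For $m>n$, property (D3) gives
\[ e^{-(y_n|y_m)_x}\le\sum_{i\ge n}e^{-(y_i|y_{i+1})_x}, \]
and so $(y_n|y_m)_x\to\infty$ as $n,m\to\infty$.

Apply Proposition~\ref{exchange} with $x'=v^{-1}x$, $y=y_n$ and $y'=y_m$. As
$\rho(x',y_n)=\rho(x,y_{n+1})$, we find that
\[ \bigl|(f(m+1)-f(m))-(f(n+1)-f(n))\bigr|\le1 \]
for all sufficiently large $n$ and $m$. The increments of $f$ are integers, so
from some point on they cannot include both a positive and a negative value.
Thus $f$ is eventually monotone. Being bounded and integer-valued, it is
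eventually constant.
\end{proof}

By Sch\"utzenberger's theorem~\cite{Sch}, a regular language $L$ is star-free if
and only if its syntactic monoid has no non-trivial subgroups. This holds
provided that, for all words $u,v,w$, the truth of $uv^nw\in L$ is independent
of $n$ for large $n$. The threshold may depend on $u,v,w$. Indeed, the images of
the $v^n$ in the finite syntactic monoid are periodic from some point on, and a
periodic sequence that is eventually constant is constant.

We check this condition for the two regular languages in the theorem. We may
assume that $v$ is non-empty. If some power of $v$ is not geodesic, then
$uv^nw$ lies in neither language for large $n$. So suppose that all powers of
$v$ are geodesic. Then $uv^nw$ is geodesic if and only if $f(n)=l(u)+l(w)$, and
part (i) follows from Lemma~\ref{constant}.

For (ii), call the position $i$ in a word $x_1\cdots x_m$ {\em bad} if there is
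a generator $a<x_i$ with $l_G(a^{-1}x_i\cdots x_m)=m-i$. A geodesic is a
shortlex normal form precisely when it has no bad position. Whether a position
is bad depends only on the suffix that starts there. So if $v^nw$ has a bad
position, then so does $v^{n+1}w$. For each of the finitely many positions in
$u$, Lemma~\ref{constant} shows that being bad in $uv^nw$ is eventually
independent of $n$. This proves (ii).

It remains to prove Proposition~\ref{exchange}. It rests on two lemmas. The
first provides the generating set, and the second shows that its geodesics can
be kept close to rough geodesics of $d$, with a bound that does not depend on
the size of the generators.

\begin{lemma}\label{ball}
Let $K>0$. For every sufficiently large $R$ there is a set $Y=Y^{-1}$ with
$B(R-1)\subseteq Y\subseteq B(R+1)$ that has the following property. If
$d(x,x')\le K$ and $d(y,y')\le K$, and both $x^{-1}y$ and $x'^{-1}y'$ lie in
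$Y$, then at least one of $x^{-1}y'$ and $x'^{-1}y$ lies in $Y$.
\end{lemma}

\begin{lemma}\label{straight}
Let $H=4c+6$ and $R\ge8c+10$, and suppose that $Y=Y^{-1}$ satisfies
$B(R-1)\subseteq Y\subseteq B(R+1)$. Then $X=Y\setminus\{1\}$ generates $G$.
Any $x,y\in G$ are joined by a geodesic path in the Cayley graph of $X$ all of
whose vertices $p$ satisfy $(x|y)_p\le H$.
\end{lemma}

When such a set $Y$ is given, we write $p\sim q$ for $p^{-1}q\in Y$. So
$p\sim q$ means that $\rho(p,q)\le1$. It holds if $d(p,q)\le R-1$, and it
implies that $d(p,q)\le R+1$.

\begin{proof}[Proof of Proposition~\ref{exchange}]
Put $E=2H+6$ and $K=2E+2$. Choose $R$ large enough that Lemmas~\ref{ball}
and~\ref{straight} apply, that $B(R-1)$ contains the given finite set, and that
\begin{equation}\label{large}
 \tfrac34(R+1)+\tfrac12E+c\le R-1.
\end{equation}
Take $Y$ from Lemma~\ref{ball}, and let $X=Y\setminus\{1\}$.

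Given $x,x'$, put $T_0=d(x,x')+2(R+1)+H+2$ and $D=2T_0$. Suppose that
$(y|y')_x\ge D$. This hypothesis is symmetric in $y$ and $y'$, so it is enough
to prove that
\begin{equation}\label{goal}
 \rho(x,y')+\rho(x',y)\le\rho(x,y)+\rho(x',y')+1.
\end{equation}
Let $P$ and $P'$ be the paths given by Lemma~\ref{straight} from $x$ to $y$ and
from $x'$ to $y'$. Write $t(p)=d(x,p)$, and note that $t(y),t(y')\ge D$.

Choose an edge of $P$, traversed from $p$ to $q$, with $t(p)\le T_0<t(q)$, and
let $T=\frac12(t(p)+t(q))$. Then $|T-T_0|\le\frac12(R+1)$, so $t(x')\le T<t(y')$.
Hence there is an edge of $P'$, traversed from $p'$ to $q'$, with
$t(p')\le T<t(q')$.

Let $z$ be $p'$ or $q'$. Since $|t(z)-T_0|\le\frac32(R+1)$, we have
\[ (x|x')_z\ge t(z)-d(x,x')>H+2,\qquad (y|y')_z\ge(y|y')_x-t(z)>H+2. \]
Two applications of~\eqref{hyp} give
\[ H\ge(x'|y')_z\ge\min\{(x'|x)_z,(x|y)_z,(y|y')_z\}-2, \]
and therefore $(x|y)_z\le H+2$. The same bound holds for $p$ and $q$. By
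Lemma~\ref{metric}(ii),
\begin{equation}\label{line}
 d(z,z')\le|t(z)-t(z')|+E\qquad\text{for all }z,z'\in\{p,q,p',q'\}.
\end{equation}

Both $t(q')-t(p)$ and $t(q)-t(p')$ lie between $0$ and $\frac32(R+1)$. So
$d(p,q')$ and $d(p',q)$ are at most $\frac32(R+1)+E$. Using the midpoints of
rough geodesics and~\eqref{large}, we obtain $\rho(p,q')\le2$ and
$\rho(p',q)\le2$.

We claim that $p\sim q'$ or $p'\sim q$. If not, then~\eqref{line} gives
\[ t(q')-t(p)>R-1-E,\qquad t(q)-t(p')>R-1-E. \]
On the other hand, $t(q)-t(p)\le R+1$ and $t(q')-t(p')\le R+1$. Subtracting
each of these from each of the displayed inequalities shows that
$|t(p)-t(p')|<E+2$ and $|t(q)-t(q')|<E+2$. Hence $d(p,p')\le K$ and
$d(q,q')\le K$, by~\eqref{line}. As $p\sim q$ and $p'\sim q'$, this contradicts
the choice of $Y$, and the claim is proved.

So $\rho(p,q')+\rho(p',q)\le3$. Join $x$ to $y'$ by following $P$ to $p$,
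crossing to $q'$, and then following $P'$. Join $x'$ to $y$ by following $P'$ to
$p'$, crossing to $q$, and then following $P$. Two edges have been removed and
at most three added, which proves~\eqref{goal}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{ball}]
By Lemma~\ref{metric}(i), the ball $B(R)$ can fail to have the required
property only when the four distances involved are in a near tie. We perturb
the function $|g|$ so that near ties form small clusters, and then enlarge a
sublevel set until no near tie crosses its boundary.

Put $\eta=e^{-R/3}$, $\delta=e^{-R/4}$ and $M=\#B(4c+6)$, and let
\[
 A=\{g\in G:R-1\le|g|\le R+1\},\qquad
 Z=\{z\in G:R/2-c\le|z|\le R/2+c\}.
\]
We use the following case of Lemma~\ref{metric}(ii), valid for every $g\in G$.
\begin{enumerate}
\item[($*$)] Any two points $z$ that satisfy $\bigl||z|-R/2\bigr|\le c+1$ and
$(1|g)_z\le c+1$ are at distance at most $4c+6$ from each other.
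\end{enumerate}

\smallskip
\noindent{\em The perturbation.}
Let $\theta$ be the continuous function that equals $1$ on $[0,c]$, equals $0$
on $[c+1,\infty)$, and is affine in between. Given weights
$\varphi_z\in[0,1/(2M)]$ for $z\in Z$, define
\[
 \sigma(g)=\sum_{z\in Z}\varphi_z\,\theta\bigl((1|g)_z\bigr),\qquad
 F(g)=|g|+\sigma(g)+\sigma(g^{-1}).
\]
By ($*$), at most $M$ of the coefficients $\theta((1|g)_z)$ are non-zero. Hence
$F(g)$ involves at most $2M$ of the weights, and
\[ |g|\le F(g)\le|g|+1,\qquad F(g^{-1})=F(g). \]

Suppose that $|g|\ge R-K-1$, $|b|\le K$ and $z\in Z$. Apply
Lemma~\ref{metric}(i) with $(x,x',y,y')=(1,z,g,gb)$. Here $S_0\le|z|+K$ and
$S_1,S_2\ge2|g|-|z|-K$, so
\[
 \bigl|(1|gb)_z-(1|g)_z\bigr|=\tfrac12|S_1-S_2|
 \le e^{|z|+K-|g|}\le e^{2K+c+1-R/2}.
\]
The function $\theta$ is $1$-Lipschitz, and at most $2M$ terms contribute to
$\sigma(gb)-\sigma(g)$. So, whatever the weights,
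\begin{equation}\label{stable}
 |\sigma(gb)-\sigma(g)|\le e^{2K+c+1-R/2}
 \qquad\text{if }|g|\ge R-K-1\text{ and }|b|\le K.
\end{equation}

\smallskip
\noindent{\em The choice of weights.}
Call $g$ and $g'$ {\em neighbours} if $g'=gb$ or $g'=bg$ for some $b\in B(K)$,
and call a set a {\em cluster} if it is connected under this relation. Fix an
integer $j>4h$ and put $m=M(2Mj)^2+1$. Neither number depends on $R$. We claim
that, for large $R$, the weights can be chosen so that
\begin{enumerate}
\item[($**$)] no cluster of $m$ elements has all its $F$-values in
$[R,R+\delta]$.
\end{enumerate}
Any cluster that violates ($**$) is contained in $A$.

For each $g\in A$, choose a rough geodesic $\gamma$ from $1$ to $g$ and put
$z(g)=\gamma(R/2)$. Then $z(g)\in Z$ and $(1|g)_{z(g)}\le c$. So each of the
weights $\varphi_{z(g)}$ and $\varphi_{z(g^{-1})}$ has coefficient at least $1$
in $F(g)$.

The point $z'=g\,z(g^{-1})$ satisfies $(1|g)_{z'}\le c$, and
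$|z'|=d(g^{-1},z(g^{-1}))$ is within $c+1$ of $R/2$. By ($*$) we have
$d(z(g),z')\le4c+6$, and so
\[ g\in z(g)\,B(4c+6)\,z(g^{-1})^{-1}. \]
Thus at most $M$ elements $g\in A$ give the same pair $(z(g),z(g^{-1}))$.

Let $C\subseteq A$ be a cluster of $m$ elements. We select $g_1,\ldots,g_j\in C$
and $z_1,\ldots,z_j\in Z$ such that $\varphi_{z_i}$ has coefficient at least $1$
in $F(g_i)$ and coefficient $0$ in $F(g_1),\ldots,F(g_{i-1})$. Suppose that
$g_1,\ldots,g_{i-1}$ have been selected, and let $U$ be the set of $z\in Z$ whose
weights occur in one of their $F$-values. Then $\#U\le2Mj$, so fewer than $m$
elements $g\in A$ have both $z(g)$ and $z(g^{-1})$ in $U$. Hence we can take
$g_i\in C$ and $z_i\in\{z(g_i),z(g_i^{-1})\}\setminus U$.

Now choose the weights independently and uniformly from $[0,1/(2M)]$. Condition
on all weights other than $\varphi_{z_1},\ldots,\varphi_{z_j}$, and reveal these
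in order. The value $F(g_i)$ is determined at the $i$-th stage. Given the
earlier stages, it lies in $[R,R+\delta]$ with probability at most $2M\delta$.
So $C$ violates ($**$) with probability at most $(2M\delta)^j$.

A cluster of $m$ elements that contains $g$ lies in $B(mK)\,g\,B(mK)$. So $A$
contains at most $\#B(R+1)\cdot(\#B(mK))^{2m}=O(e^{hR})$ such clusters. The
probability that ($**$) fails is therefore $O(e^{hR-jR/4})$, which is less than
$1$ for large $R$. This proves the claim, and we fix weights that satisfy
($**$).

\smallskip
\noindent{\em The set $Y$.}
Let $Y$ consist of the last terms of all finite sequences $g_0,\ldots,g_n$ with
$F(g_0)\le R$ in which each $g_{i+1}$ is a neighbour of $g_i$ and
$F(g_{i+1})\le F(g_i)+\eta$. Inversion preserves both $F$ and the relation of
being neighbours, so $Y=Y^{-1}$. Also $B(R-1)\subseteq Y$.

Suppose that one of these sequences reaches an $F$-value greater than
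$R+\delta$. Let $g_n$ be the first term that does so, and let $g_s$ be the last
earlier term with $F(g_s)\le R$. Then $\{g_{s+1},\ldots,g_{n-1}\}$ is a cluster
with $F$-values in $(R,R+\delta]$. Since $F$ rises by at most $\eta$ at each
step, these values meet every interval $(R+i\eta,R+(i+1)\eta]$ with
$0\le i<\lfloor\delta/\eta\rfloor$. For large $R$ we have
$\lfloor\delta/\eta\rfloor\ge m$, so this cluster contains a cluster of exactly
$m$ elements, contrary to ($**$). Hence $F\le R+\delta$ on $Y$, and
$Y\subseteq B(R+1)$.

Finally, let $x,x',y,y'$ be as in the statement, and suppose that neither
$x^{-1}y'$ nor $x'^{-1}y$ lies in $Y$. These are neighbours of the elements
$x^{-1}y$ and $x'^{-1}y'$ of $Y$, respectively. By the definition of $Y$,
\begin{equation}\label{gap}
 F(x^{-1}y')+F(x'^{-1}y)-F(x^{-1}y)-F(x'^{-1}y')>2\eta.
\end{equation}
Moreover $d(x,y')$ and $d(x',y)$ exceed $R-1$, so $d(x,y)$ and $d(x',y')$ exceed
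$R-K-1$. By Lemma~\ref{metric}(i), the terms $|\cdot|$ contribute at most
$2e^{2K+1-R}$ to the left-hand side of~\eqref{gap}. The terms involving $\sigma$
add up to
\begin{align*}
 &\bigl(\sigma(x^{-1}y')-\sigma(x^{-1}y)\bigr)
 +\bigl(\sigma(x'^{-1}y)-\sigma(x'^{-1}y')\bigr)\\
 &\qquad+\bigl(\sigma(y^{-1}x')-\sigma(y^{-1}x)\bigr)
 +\bigl(\sigma(y'^{-1}x)-\sigma(y'^{-1}x')\bigr),
\end{align*}
and~\eqref{stable} applies to each bracket. So the left-hand side
of~\eqref{gap} is at most $2e^{2K+1-R}+4e^{2K+c+1-R/2}$. For large $R$ this is
less than $2\eta=2e^{-R/3}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{straight}]
Let $\gamma$ be a rough geodesic from $x$ to $y$. Points of $\gamma$ whose
parameters differ by at most $1$ are at distance at most $c+1\le R-1$. So $x$
and $y$ are joined by a path in the Cayley graph, and $X$ generates $G$.

For $p\in G$ put
\[ s(p)=(p|y)_x,\qquad \alpha(p)=(x|y)_p,\qquad \bar p=\gamma(s(p)), \]
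so that $d(x,p)=s(p)+\alpha(p)$. We have $d(x,\bar p)\le s(p)+c$ and
$(\bar p|y)_x\ge s(p)-c$. By~\eqref{hyp}, $(p|\bar p)_x\ge s(p)-c-1$, and hence
\begin{equation}\label{project}
 d(p,\bar p)\le\alpha(p)+3c+2.
\end{equation}
If $s(q)>s(p)+1$, then~\eqref{hyp} gives
$s(p)\ge\min\{(p|q)_x,s(q)\}-1$, which forces $(p|q)_x\le s(p)+1$. Expanding
this product, and using the symmetry between $p$ and $q$, we obtain
\begin{equation}\label{apart}
 d(p,q)\ge|s(p)-s(q)|+\alpha(p)+\alpha(q)-2
 \qquad\text{if }|s(p)-s(q)|>1.
\end{equation}

Define $p^*=p$ if $\alpha(p)\le H$, and $p^*=\bar p$ otherwise. Then
$\alpha(p^*)\le H$ for every $p$, and $x^*=x$ and $y^*=y$. We show that
$p\sim q$ implies $p^*\sim q^*$. This is clear if $\alpha(p),\alpha(q)\le H$, so
we may assume that $\alpha(p)>H$. By~\eqref{project},
\[
 d(p^*,q^*)\le d(\bar p,\bar q)+d(\bar q,q^*)
 \le|s(p)-s(q)|+\min\{\alpha(q),H\}+4c+2.
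\]
If $|s(p)-s(q)|\le1$, this is at most $H+4c+3\le R-1$. Otherwise~\eqref{apart}
shows that it is at most
\[ d(p,q)-\alpha(p)+4c+4\le R+1-H+4c+4=R-1. \]
In both cases $p^*\sim q^*$.

Now apply the map $p\mapsto p^*$ to the vertices of any geodesic path from $x$
to $y$ in the Cayley graph. The result is a path with the same endpoints and no
greater length. It is therefore geodesic, and each of its vertices $p$ satisfies
$(x|y)_p\le H$. This completes the proof of Lemma~\ref{straight}, and with it
the proof of Theorem~\ref{main}.
\end{proof}

\end{document}
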